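\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\w}{\mathbf w}
\newcommand{\muin}{\mu_{\rm in}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Rankings at all scales]{Rankings in directed configuration models:\\ the tree approximation at all scales}
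\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the vertices of a sparse directed configuration model whose stationary value, or PageRank, exceeds a given level. We prove that the stochastic fixed point equation of the model predicts this count with vanishing relative error, simultaneously at all levels, up to an explicit additive term. The in-degrees need a bounded moment of order $1+\eta$, and their tail can have any shape. Out-degrees may be unbounded, and for PageRank dangling nodes are allowed. For power-law in-degrees of any index $\kappa>1$, we deduce the power-law hypothesis with its exact constant at every rank $1\ll k\ll n$. We also identify the top scores and compute the overlap between the top $k$ vertices by score and by in-degree. For the stationary distribution, we show that the power-law hypothesis can fail at $\kappa=1$.
\end{abstract}
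\maketitle
\tableofcontents

\section{Introduction}

The score of a typical vertex in a sparse random digraph can be read off from a Galton--Watson tree. A ranking, however, is used for its top entries, and local convergence does not see them. Cai, Caputo, Perarnau and Quattropani \cite{CCPQ} studied these entries in the directed configuration model with bounded out-degrees. For power-law in-degrees of index $\kappa>2$, they found the number of vertices above a polynomial level up to a factor $n^{o(1)}$. They asked what happens for infinite variance, for general tails, and for unbounded out-degrees and dangling nodes, and how the top scores compare with the top in-degrees. We address these questions through one principle: the tree remains accurate, in relative terms, far into the upper tail. We first state the results and then discuss earlier work.

\subsection{The model and the assumptions}

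Each $v\in[n]$ receives $d_v^-\ge0$ heads and $d_v^+\ge0$ tails, where $\sum_vd_v^-=\sum_vd_v^+=m$. A uniformly random bijection $\omega$ from tails to heads defines a directed multigraph $G$, with $m(u,v)$ edges from $u$ to $v$. Put $\Delta^\pm=\max_vd_v^\pm$ and $V_+=\{v:d_v^+\ge1\}$. Vertices outside $V_+$ are \emph{dangling}. Let $\alpha\in[0,1)$ be a teleporting probability and $\lambda$ a probability distribution on $[n]$. All these data may depend on $n$.

\begin{assumption}\label{as:main}
There are constants $\eta\in(0,1)$ and $C_0$ such that for all $n$:
\begin{enumerate}[(i)]
\item $\sum_v(d_v^-)^{1+\eta}\le C_0n$;
\item $\alpha\le1-\eta$ and $\max_v\lambda(v)\le C_0/n$;
\item either (a) $\min_vd_v^+\ge2$, or (b) $\alpha\ge\eta$ and $\lambda(V_+)\ge\eta$.
\end{enumerate}
\end{assumption}

Set $b_v=\alpha n\lambda(v)$. Set $a_v=(1-\alpha)/d_v^+$ for $v\in V_+$, and $a_v=0$ otherwise. The \emph{scores} are the solution of
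\[
R(v)=b_v+\sum_u m(u,v)\,a_uR(u),\qquad v\in[n].
\]
If $\alpha>0$ and no vertex is dangling, $R/n$ is the PageRank vector. If the surfer also teleports from dangling vertices, PageRank is $R/\sum_vR(v)$, so the ranking is still that of $R$. If $\alpha=0$ we take $R=n\pi$, where $\pi$ is the stationary distribution of the simple random walk. It is unique with high probability by Proposition~\ref{prop:mix}.

\subsection{Definitions and notations}

We abbreviate ``with probability tending to one'' to whp, and $f=o(g)$ to $f\ll g$. Let $\muin(v)=d_v^-/m$ and $\sigma=1+m^{-1}\sum_v(d_v^-)^2$. Define
\[
\zeta=\frac{(1-\alpha)n}{m}\ \text{ if }V_+=[n],\qquad
\zeta=\frac{(1-\alpha)n}{m}\cdot\frac{\alpha\lambda(V_+)}{1-(1-\alpha)\muin(V_+)}\ \text{ otherwise},
\]
and $r_v=b_v+\zeta d_v^-$. The \emph{tree score} $\cR_v$ is given by the stochastic fixed point equation
\begin{equation}\label{eq:sfpe}
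\cR_v\overset d=b_v+\sum_{i=1}^{d_v^-}Z_i,\qquad Z\overset d=a_J\cR_J,\qquad \P(J=u)=\frac{d_u^+}m,
\end{equation}
where the $Z_i$ are independent copies of $Z$. We take the solution obtained by iteration. Start from $Z^{(0)}=\zeta$, form $\cR_v^{(t)}$ from copies of $Z^{(t)}$, and let $Z^{(t+1)}$ have the law of $a_J\cR_J^{(t)}$. Lemma~\ref{lem:mart} shows that this converges and that $\E\cR_v=r_v$. For $U\subset[n]$ we compare
\[
N_U(x)=\#\{v\in U:R(v)>x\}\qquad\text{with}\qquad \bar N_U(x)=\sum_{v\in U}\P(\cR_v>x).
\]
The subscript is omitted when $U=[n]$.

\subsection{Results}

\subsubsection{The tree approximation}
Our main result holds for every tail, regular or not.

\begin{theorem}\label{th:main}
Under Assumption~\ref{as:main} there is $B=B(\eta)$ with the following properties. Let
\[
\cE(x)=\log^Bn\,\Big(1+\frac{\Delta^-}{x}+\Delta^+\ind(x\le\log^Bn)\Big).
\]
Fix $\eps\in(0,1)$ and deterministic sets $U=U_n\subset[n]$. Then whp, for all $x\ge1/\log n$,
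\begin{equation}\label{eq:main}
(1-\eps)\bar N_U((1+\eps)x)-\cE(x)\le N_U(x)\le(1+\eps)\bar N_U((1-\eps)x)+\cE(x).
\end{equation}
Moreover, if $x_n\ge\sigma\log^Bn$ and $\bar N(x_n)\to0$, then whp $\max_vR(v)\le(1+\eps)x_n$.
\end{theorem}

\begin{remark}
If all degrees are polylogarithmic, so is $\cE$. Then \eqref{eq:main} describes the scores above $1/\log n$ at all but the first polylogarithmically many ranks. For heavy tails, $\Delta^-/x$ bounds, up to logarithms, the number of vertices that a single hub lifts above $x$. Some additive term is needed, because the next theorem shows that $N(x)$ can remain random when $x$ is of order $\Delta^-$.
\end{remark}

\subsubsection{Extremal values}
Consider the following forest. Each $z\in[n]$ gives a root with \emph{mark} $z$ and \emph{label} $r_z$. A node with mark $u$ and label $y$ has $d_u^+$ children. They all have label $a_uy$, and their marks are independent with law $\muin$.

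\begin{theorem}\label{th:top}
Suppose that Assumption~\ref{as:main} holds and that $\Delta^-\ge n^\delta$ for some $\delta>0$. Suppose also that, for every fixed $A$, at most $n^{o(1)}$ vertices have in-degree above $\Delta^-/\log^An$. Fix $A>0$ and put $x_0=\Delta^-/\log^An$. Then $G$ and the forest can be coupled so that whp:
\begin{enumerate}[(i)]
\item the nodes with label above $x_0$ have distinct marks, and the score of each such mark is $1+O(1/\log n)$ times the label;
\item every other vertex has score at most $(1+O(1/\log n))x_0$.
\end{enumerate}
In particular $\max_vR(v)=(1+o_\P(1))\zeta\Delta^-$. For $\alpha=0$ this reads $\max_v\pi(v)=(1+o_\P(1))\Delta^-/m$.
\end{theorem}

\subsubsection{Power-law behavior}

\begin{assumption}\label{as:pl}
We have $\Delta^+\le n^{1-\eta}$, and there are constants $\kappa>1$, $K,q>0$ and $q_1,q_2,\ldots\ge0$ with the following properties. For all $y\ge1$, $\#\{v:d_v^->y\}\le Kny^{-\kappa}$. Whenever $1\ll y\ll n^{1/\kappa}$ and $j\ge1$ is fixed,
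\[
\#\{v:d_v^->y\}=(q+o(1))ny^{-\kappa},\qquad \#\{v:d_v^->y,\ d_v^+=j\}=(q_j+o(1))qny^{-\kappa}.
\]
\end{assumption}

Define
\[
\beta=\sum_u\muin(u)d_u^+a_u^\kappa,\qquad \beta_*=(1-\alpha)^\kappa\sum_{j\ge1}q_jj^{1-\kappa},\qquad \Gamma=1+\frac{\beta_*}{1-\beta}.
\]

\begin{theorem}\label{th:pl}
Suppose that Assumptions~\ref{as:main} and~\ref{as:pl} hold. Let $1\ll x\ll n^{1/\kappa}$ and $1\ll k\ll n$.
\begin{enumerate}[(i)]
\item $N(x)=(\Gamma+o_\P(1))\,\#\{v:\zeta d_v^->x\}$.
\item The $k$-th largest score is $(1+o_\P(1))\Gamma^{1/\kappa}\zeta$ times the $k$-th largest in-degree. The largest score is $(1+o_\P(1))\zeta\Delta^-$.
\item The $k$ vertices of largest score and the $k$ vertices of largest in-degree, with ties broken by vertex index, have $(\Gamma^{-1}+o_\P(1))k$ vertices in common.
\end{enumerate}
\end{theorem}

\begin{remark}
If all out-degrees equal $d$, the overlap is $\Gamma^{-1}=1-(1-\alpha)^\kappa d^{1-\kappa}$. For $\kappa=1.1$, $\alpha=0.15$ and $d=8$ it is about $0.32$. So the two rankings follow the same power law while most of their top vertices differ.
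\end{remark}

Following \cite{CCPQ}, say that $(y_v)_{v\in[n]}$ has \emph{power-law behavior with index $\kappa$} if $\max_vy_v\le n^{1/\kappa+o(1)}$ and $\#\{v:y_v>n^a\}=n^{1-a\kappa+o(1)}$ for each fixed $a\in(0,1/\kappa)$. For random vectors, read $o_\P(1)$ in place of $o(1)$.

\begin{corollary}\label{cor:weak}
Under Assumption~\ref{as:main}, if the in-degrees have power-law behavior with index $\kappa>1$, then so do the scores.
\end{corollary}

A bounded first moment is not enough.

\begin{proposition}\label{prop:zipf}
Fix $d\ge2$ and let $d_v^+=d$ for all $v$. Obtain $d_v^-$ by rounding $dn/(v\sum_{i\le n}i^{-1})$ up or down, so that $m=dn$. The in-degrees have power-law behavior with index $1$. However, for each $\eps>0$, whp every stationary distribution $\pi$ is supported on at most $n^{1-1/d+\eps}$ vertices. In particular $n\pi$ does not have power-law behavior with index $1$.
\end{proposition}

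\subsection{Motivation and related work}

The power-law hypothesis says that PageRank inherits the tail index of the in-degrees. It comes from measurements of the web \cite{PRU}, where $\kappa\approx1.1$ and the variance is infinite. It was first explained through equations of the type \eqref{eq:sfpe} \cite{VLD,JO}. Convergence of the score of a uniform vertex was proved in \cite{CLO,OC,GHL} for PageRank, and in \cite{BCS,CCPQ} for the stationary distribution. The hypothesis fails for directed preferential attachment \cite{BO}; see \cite{HHL} for undirected graphs. For fixed $\alpha>0$, the constant $\Gamma$ is the one found by Olvera-Cravioto \cite{OC} for the limit law, and our Lemma~\ref{lem:tail} is a triangular-array version of that computation.

In those tail asymptotics $n\to\infty$ first, so they say nothing about ranks $k\ll n$ in the finite graph. For such ranks, the closest results we know are \cite{CQ}, on the order of $\max_v\pi(v)$ for bounded degrees, and \cite{CCPQ}. The latter assumes a moment of order $2+\eta$ and out-degrees between $2$ and a constant. It bounds the maximum within a logarithmic factor and proves Corollary~\ref{cor:weak} for $\kappa>2$, with $\lambda(v)=n^{-1+o(1)}$ in place of our condition on $\lambda$.

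Our results answer the questions on rankings in \cite[Section~10]{CCPQ} as follows. Theorem~\ref{th:main} treats general tails. All three theorems allow infinite variance and unbounded out-degrees, and also dangling nodes when $\alpha$ stays away from $0$. Proposition~\ref{prop:zipf} rules out the extension to a first moment. The simulations in \cite{CCPQ} suggested that $m\max_v\pi(v)/\Delta^-$ might have a nontrivial limit for power laws; by Theorem~\ref{th:pl} the limit is $1$. Finally, the overlap in Theorem~\ref{th:pl}(iii) is the statistic studied numerically in \cite{EHNP}.

The difficulty in Theorem~\ref{th:main} is that a large score may be caused by several hubs at distance of order $\log n$. Neighborhoods of that depth cannot be coupled with a tree, and the events of interest have probability close to $1/n$. We therefore extract from each in-neighborhood a subtree of polylogarithmic size that essentially decides whether the score exceeds $x$. Each possible subtree has asymptotically the same probability in the graph and in the tree. The remaining paths are controlled by high moments in which only tuples of paths forming a tree are counted.

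We use the annealed walks of \cite{BCS}, and our heavy words are the paths of the skeleton in \cite{CCPQ}. Bounding moments by adding one path at a time follows \cite{JOR,CCPQ}. Discarding overlapping pairs is in the spirit of the deletion method \cite{JR}.

\section{Preliminary results}

Throughout, Assumption~\ref{as:main} is in force, $n$ is large, $\ell=\log n$ and $T=\lceil\ell^3\rceil$. The letter $C$ denotes a constant depending only on $\eta$ and $C_0$. The letter $L$ denotes a power of $\ell$ whose exponent depends only on $\eta$. Both may change from line to line.

\subsection{Bounded moments}

We have $m\asymp n$, $\zeta\asymp1$, $r_v\le C(1+d_v^-)$ and $a_v\le\bar a:=\max\{1/2,1-\eta\}$. By substitution,
\begin{equation}\label{eq:mean}
\frac1m\sum_ud_u^+a_ur_u=\zeta,\qquad\sum_vr_v\le n,
\end{equation}
and the last sum equals $n$ in case (a). The inequalities of Markov and H\"older give, for $y>0$ and $S\subset[n]$,
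\begin{equation}\label{eq:mom}
\sum_vr_v\ind(r_v>y)\le Cny^{-\eta},\quad \muin(S)\le C\Big(\frac{|S|}n\Big)^{\eta/2},\quad \Delta^-\le Cn^{1-\eta/2},\quad\sigma\le C(\Delta^-)^{1-\eta}.
\end{equation}
We also use the inequality of von Bahr and Esseen \cite{vBE}: martingale differences $X_i$ satisfy $\E|\sum_iX_i|^p\le2\sum_i\E|X_i|^p$ for $1\le p\le2$.

\subsection{Local structure}

A \emph{word} at $v$ of length $|\gamma|=k\ge0$ is a sequence $\gamma=(f_1,e_1,\dots,f_k,e_k)$. Here $e_i$ is a tail of some vertex $u_i$, and $f_i$ is a head of $u_{i-1}$, with $u_0=v$. Thus $\gamma$ is a potential path from $u(\gamma):=u_k$ to $v$, read backwards. Put
\[
\w(\gamma)=a_{u_1}\cdots a_{u_k},\qquad\rho(\gamma)=\w(\gamma)\,r_{u(\gamma)}.
\]
A \emph{slot} of $\gamma$ is a pair $(\gamma,f)$, where $f$ is a head of $u(\gamma)$. Its weight is $\w(\gamma)$. A \emph{filling} assigns a tail to every slot. The empty word is \emph{open}, and $(\gamma,f,e)$ is open if $\gamma$ is open and $e$ is assigned to $(\gamma,f)$. We use two random fillings:
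\begin{itemize}
\item in the \emph{graph model}, the slot $(\gamma,f)$ receives $\omega^{-1}(f)$;
\item in the \emph{tree model}, the slots receive independent uniform tails.
\end{itemize}
In either model let
\[
R_t(v)=\sum_{\gamma\text{ open},\,|\gamma|<t}\w(\gamma)b_{u(\gamma)}+\sum_{\gamma\text{ open},\,|\gamma|=t}\rho(\gamma),
\]
where the sums are over words at $v$. In the tree model $R_t(v)$ has the law of $\cR_v^{(t)}$. In the graph model $R_0=r$ and $R_{t+1}=b+(1-\alpha)R_tP$, where $P(u,v)=m(u,v)/d_u^+$ and dangling vertices have zero rows.

\begin{lemma}\label{lem:mart}
In the tree model, $R_t(v)$ is a martingale with mean $r_v$. Its limit $\cR_v$ satisfies $\E|\cR_v-R_t(v)|^{1+\eta}\le Cd_v^-\bar a^{\eta t}$. Moreover $Z$ and all $Z^{(t)}$ have mean $\zeta$, and their moments of order $1+\eta$ are at most $C$.
\end{lemma}

\begin{proof}
Each slot of an open word $\gamma$ of length $t$ contributes to $R_{t+1}(v)-R_t(v)$ an independent copy of $\w(\gamma)(a_Jr_J-\zeta)$. By \eqref{eq:mean} it is centered, and $\E(a_Jr_J)^{1+\eta}\le m^{-1}\sum_ur_u^{1+\eta}\le C$. These slots have weight at most $\bar a^t$ and expected total weight at most $d_v^-$. The von Bahr--Esseen inequality gives the first bound. The claims on $Z$ and $Z^{(t)}$ follow by averaging over $J$.
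\end{proof}

Given a partial matching, the \emph{annealed walk} moves as follows. It picks a uniform tail at its current vertex, and stops if there is none. If the tail is unmatched, it pairs it with a uniform unmatched head; such a step is \emph{fresh}. It then follows the edge. Its law is that of the simple random walk averaged over the completions of the matching. The same holds for two walks run one after the other.

\subsection{Patterns}

From now on, words have length at most $T$, and words of length $T$ have no slots. Let $y(\gamma)=\w(\gamma)b_{u(\gamma)}$ if $|\gamma|<T$, and $y(\gamma)=\rho(\gamma)$ if $|\gamma|=T$. Then $y\le\rho$, and $R_T(v)$ is the sum of $y(\gamma)$ over the open words at $v$.

A \emph{pattern} at $v$ is a nonempty set $\tau$ of words at $v$ that is closed under prefixes and assigns at most one tail to each slot. We write $|\tau|$ for its number of nonempty words, and $\tau_v$ for the pattern with $|\tau_v|=0$. A slot of a word of $\tau$ is \emph{free} if $\tau$ assigns no tail to it. We write $\tau\cup\gamma$ for the union of $\tau$ with the prefixes of $\gamma$, and $|\gamma\setminus\tau|$ for the number of words so added. The word $\gamma$ is \emph{compatible} with $\tau$ if it belongs to $\tau$ or leaves $\tau$ through a free slot.

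A pattern is \emph{plain} if the vertices $u(\gamma)$, $\gamma\in\tau$, are distinct. It is \emph{open} if all its words are, and $\P_\tau$ denotes conditioning on this event. All patterns below satisfy $|\tau|\le L$. For plain $\tau\subset\tau'$, in both models,
\begin{equation}\label{eq:prob}
m^{-(|\tau'|-|\tau|)}\le\P_\tau(\tau'\text{ open})\le(1+n^{-1/2})\,m^{-(|\tau'|-|\tau|)}.
\end{equation}
Let $W(\tau)$ be the total weight of the free slots of $\tau$, and define
\[
M(\tau)=\sum_{\gamma\in\tau}y(\gamma)+\zeta W(\tau),\qquad D(\tau)=\sigma+\sum_{\gamma\in\tau}(1+d^-_{u(\gamma)}).
\]
Then $W(\tau)\le CM(\tau)$, and $T^6D(\tau)/m\ll n^{-\eta/3}$ by \eqref{eq:mom}. By \eqref{eq:mean}, the sum of $m^{|\gamma|-|\gamma'|}y(\gamma')$ over all words $\gamma'$ with prefix $\gamma$ equals $\rho(\gamma)$. Hence
\begin{equation}\label{eq:M}
M(\tau)=\sum_{\gamma\text{ compatible with }\tau}m^{-|\gamma\setminus\tau|}y(\gamma).
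\end{equation}
Adding to $\tau$ a single word $\gamma$ that fills a free slot increases $M$ by at most $\rho(\gamma)$.

\begin{lemma}\label{lem:slot}
Let $\tau$ be plain and fix a free slot of weight $w$. Let $\sum'$ denote summation over the words that leave $\tau$ through this slot. For $s>0$, and in both models,
\begin{align}
\sideset{}{'}\sum m^{-|\gamma\setminus\tau|}\rho(\gamma)\ind(\rho(\gamma)>s)&\le CTw(w/s)^\eta,\label{eq:heavy}\\
\sideset{}{'}\sum m^{-|\gamma\setminus\tau|}\rho(\gamma)D(\tau\cup\gamma)&\le CT^2wD(\tau),\label{eq:deg}\\
\E_\tau\sideset{}{'}\sum\rho(\gamma)\ind(\gamma\text{ open},\ \tau\cup\gamma\text{ not plain})&\le CT^4wD(\tau)/m.\label{eq:nonplain}
\end{align}
\end{lemma}

\begin{proof}
Consider the words whose vertices beyond the slot are $u_1,\dots,u_k$. Each has $\rho\le wr_{u_k}$. Since $d_u^+a_u\le1$, the sum of $m^{-k}\rho$ over them is at most
\[
w\,\muin(u_1)\cdots\muin(u_{k-1})\,r_{u_k}/m.
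\]
Under each of the measures $\muin$ and $r/m$, the integral of $1+d^-$ is at most $C\sigma$. Together with \eqref{eq:mom}, this gives \eqref{eq:heavy} and \eqref{eq:deg}. It also gives \eqref{eq:nonplain} in the tree model: the event $u_i=u_j$ has product measure at most $C\sigma/m$, and the event that $u_i$ is a vertex of $\tau$ has measure at most $CD(\tau)/m$.

For the graph model let $f$ be the head of the slot. It is unmatched in $\tau$ because $\tau$ is plain. Run the annealed walk $X$ from the subprobability measure $r/n$, given the edges of $\tau$. Let $j$ be the first time at which $X_j$ is a vertex of $\tau$ or equals an earlier $X_i$. The words with $|\gamma\setminus\tau|=k$ contribute at most $wn$ times the probability that $j<k$ and step $k$ enters $f$.

All steps up to time $j$ are fresh, so they land with conditional law at most $2\muin$. Hence $\E[d^-_{X_i};\,i<j]\le C\sigma$ for each $i\le T$, and $\P(j\le T)\le CT^2D(\tau)/m$. We distinguish two cases.

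If $j=0$ or step $j$ does not enter $f$, then $f$ is still unmatched at time $j$. It is matched later with conditional probability at most $2T/m$.

Otherwise step $j$ enters $f$, which has conditional probability at most $2/m$ for each value of $j$. To use the same edge again, the walk must return to $\{X_0,\dots,X_{j-1}\}$. No edge revealed so far enters this set from outside, so the first return is fresh. It has conditional probability at most $2Tm^{-1}\sum_{i<j}d^-_{X_i}$.

The two cases have total probability at most $CT^3D(\tau)/m^2$. Summing over $k\le T$ gives \eqref{eq:nonplain}.
\end{proof}

\section{Random walk}

The purpose of this section is to replace $R$ by $R_T$.

\begin{proposition}\label{prop:mix}
In the graph model, whp $R$ is uniquely defined and $\max_v|R(v)-R_T(v)|\le1/n$.
\end{proposition}

\begin{proof}
We have $R-R_T=(1-\alpha)^T(R-r)P^T$, and both $R$ and $r$ have total mass at most $n$. This settles case (b). In case (a) both have mass $n$. It then suffices to show that whp
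\[
\bar d(T)\le n^{-3},\qquad\text{where }\ \bar d(t)=\max_{x,x'}\|P^t(x,\cdot)-P^t(x',\cdot)\|_\tv.
\]
Put $h=\lceil3\log_2n\rceil$, $t=2h$ and $\delta=\eta^2/40$.

\emph{Step 1: most starting points mix by time $t$.} Let $H=\{v:d_v^->n^{\eta/6}\}$, so that $\muin(H)\le Cn^{-\eta^2/6}$. Call a trajectory $X_0,\dots,X_t$ \emph{good} if its vertices are distinct and $X_h,\dots,X_t\notin H$. Let $f_x(z)$ be the probability, given $G$, that the walk from $x$ is good and ends at $z$.

Run an annealed walk $X$ from $x$, and then $X'$ from $x'$; we allow $x=x'$. In a fresh step, draw a uniform head among all $m$, and redraw while it is matched. Let $\mathcal B$ be the event that some first draw belongs to $x$, to $x'$ or to a vertex visited earlier, or that $X'$ repeats the first $h$ edges of $X$. Then
\[
\P(\mathcal B)\le Ct^2\Delta^-/m+2^{-h}\le n^{-2\eta/5}.
\]
Outside $\mathcal B$, the vertices $X_1,\dots,X_t,X'_h,\dots,X'_t$ are distinct and are given by the first draws. These draws can be taken independent, with vertices of law $\muin$.

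Now $\E\langle f_x,f_{x'}\rangle$ is the probability that both walks are good and $X_t=X'_t$. Split this event by the number $j$ of final edges that the walks share. The case $j\ge h$ has probability at most $2^{-h}\le n^{-3}$. For $j<h$, the walk $X'$ must enter $X_{t-j}$ by a fresh step at time $t-j$ and then follow $X$. This has probability $(1+O(t/m))\E[\xi_j\ind_{B_j}]$, where
\[
\xi_j=\frac{d^-_{X_{t-j}}-1}{m}\prod_{i=t-j}^{t-1}\frac1{d^+_{X_i}}.
\]
The event $B_j$ requires that $X$ is good; that $X'_0,\dots,X'_{t-j-1}$ are distinct, avoid $X_{t-j},\dots,X_t$, and avoid $H$ from time $h$ on; and that $X'$ next picks an unmatched tail.

Outside $\mathcal B$, the event $B_j$ only says that the relevant first draws avoid $H$. Hence $\xi_j\ind_{B_j}$ agrees there with a function of the first draws that does not depend on $x,x'$. Both variables are bounded by $n^{\eta/6}/m$. It follows that $\E\langle f_x,f_{x'}\rangle=c_n+O(n^{-1-\eta/6})$, with $c_n$ independent of $x,x'$. Expanding $\|f_x-f_{x'}\|_2^2$ and using Cauchy--Schwarz gives $\E\|f_x-f_{x'}\|_1\le Cn^{-\eta/12}$.

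A walk fails to be good with probability at most $\P(\mathcal B)+t\muin(H)$. Therefore $\E\|P^t(x,\cdot)-P^t(x',\cdot)\|_\tv\le n^{-3\delta}$. By Markov's inequality, whp the set
\[
S=\{x:\|P^t(x,\cdot)-P^t(1,\cdot)\|_\tv>1/4\}
\]
has at most $n^{1-2\delta}$ elements.

\emph{Step 2: the walk leaves $S$ from every starting point.} Keep two uniformly chosen tails at each vertex, and call the resulting subgraph $G'$. Explore $G'$ from $x$ in breadth-first order for $h'=\lfloor(1-\delta)\log_2n\rfloor$ generations. Call a pairing a \emph{collision} if it leads to a vertex already found. By \eqref{eq:mom}, each pairing is a collision with conditional probability at most $p=Cn^{-\delta\eta/2}$. Let $F_i$ be the number of new vertices in generation $i$, and $c_i$ the number of collisions among their tails. Then $F_{i+1}=2F_i-c_i$.

Set $j_0=\lceil4/(\delta\eta)\rceil$ and $i_0=\lceil2\log_2\ell\rceil$. We have $(4\ell^2p)^{j_0}+h'(e\ell p)^{j_0}=o(1/n)$. So by binomial tail bounds, whp the following hold for every $x$:
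\[
\sum_{i<i_0}c_i<j_0,\qquad\text{and}\qquad c_i\le2F_i/\ell\ \text{ whenever }F_i\ge j_0\ell.
\]

If the exploration dies by generation $i_0$, it has found a set of $k$ vertices with no outgoing edge in $G'$, and has had $k+1<j_0$ collisions. In a minimal such set, every vertex receives an edge from the set. The expected number of minimal sets of size $k\le j_0$ is thus at most $C(\Delta^-/m)^k=o(1)$. So whp no exploration dies by generation $i_0$.

When $F_{i+1}\ge1$ we have $2F_i\le F_{i+1}(1+c_i)\le2^{c_i}F_{i+1}$. Therefore $F_{i_0}\ge2^{i_0-j_0}\ge j_0\ell$. By induction, $F_{h'}\ge2^{h'-j_0}(1-1/\ell)^{h'}\ge c\,2^{h'}$, where $c=c(\eta)>0$.

Since $|S|\ll2^{h'}$, whp the walk on $G'$ from any $x$ follows, with probability at least $c/2$, a self-avoiding path of length $h'$ that ends outside $S$. Hence whp $G$ is such that this holds for at least half of the choices of $G'$. A self-avoiding path has the same probability in $G$ as it has on average over $G'$. Thus whp $P^{h'}(x,[n]\setminus S)\ge c/4$ for all $x$.

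The two steps give $\bar d(h'+t)\le1-c/8$. Since $\bar d$ is submultiplicative \cite[Section~4.4]{LP} and $h'+t=O(\ell)$, we get $\bar d(T)\le n^{-3}$.
\end{proof}

\section{Lower and upper bounds given a pattern}

Everything in this section holds in both models. Fix a plain pattern $\tau$ at $v$ and $s>0$, and write $M=M(\tau)$. Let $\cL$ be the set of compatible words $\gamma$ such that $\tau\cup\gamma$ is plain and every prefix of $\gamma$ outside $\tau$ has $\rho\le s$. Define
\[
Y=\sum_{\gamma\in\cL\text{ open}}y(\gamma),\qquad Y'=\sum_{\gamma\text{ open},\ \tau\cup\gamma\text{ not plain}}y(\gamma).
\]
Let $S_k$ be the sum of $y(\gamma_1)\cdots y(\gamma_k)$ over the $k$-tuples of open words in $\cL$ for which $\tau\cup\gamma_1\cup\dots\cup\gamma_k$ is plain. Put $X=Y^2-S_2\ge0$.

\begin{lemma}\label{lem:moments}
Suppose that the free slots of $\tau$ have weight at most $w_*$. For $k\le T$,
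\begin{align}
\E_\tau S_k&\le(1+n^{-1/2})(M+kTs)^k,\label{eq:Sk}\\
\E_\tau X&\le CT^6M(M+Ts)D(\tau)/m,\label{eq:X}\\
\E_\tau Y&\ge M\big(1-CT(w_*/s)^\eta-n^{-\eta/3}\big).\label{eq:Y}
\end{align}
\end{lemma}

\begin{proof}
Adding a word of $\cL$ with its prefixes to a pattern containing $\tau$ increases its $M$-value by at most $Ts$. Apply \eqref{eq:prob}, and sum over $\gamma_k,\dots,\gamma_1$ in this order using \eqref{eq:M}. This gives \eqref{eq:Sk}.

For \eqref{eq:X}, fix the first word $\gamma$ of the pair and apply \eqref{eq:nonplain} to the free slots of $\tau\cup\gamma$. The second word contributes at most $CT^4(M+Ts)D(\tau\cup\gamma)/m$. Now sum over $\gamma$, using \eqref{eq:prob} and \eqref{eq:deg}.

By \eqref{eq:prob}, $\E_\tau Y$ is at least the part of the sum \eqref{eq:M} that comes from $\cL$. The words extending a given $\gamma\notin\tau$ contribute $m^{-|\gamma\setminus\tau|}\rho(\gamma)$ to \eqref{eq:M}. So the omitted part is bounded by \eqref{eq:heavy} and by \eqref{eq:nonplain} for the tree model. This proves \eqref{eq:Y}.
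\end{proof}

\begin{lemma}\label{lem:lower}
If $M>0$ and the free slots of $\tau$ have weight at most $\delta M$, then
\[
\P_\tau\big(R_T(v)\le(1-1/\ell)M\big)\le C\ell^2\big(T\delta^{\eta/2}+n^{-\eta/3}\big).
\]
\end{lemma}

\begin{proof}
We may assume $T\delta^{\eta/2}\le1$. Take $s=\sqrt\delta M$. Since $Y^2=S_2+X$, Lemma~\ref{lem:moments} gives $\E_\tau(Y-M)^2\le CM^2(T\delta^{\eta/2}+n^{-\eta/3})$. Now use $R_T(v)\ge Y$ and Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:upper}
If $M\le x$ and $s\le x/\ell^{50}$, then
\[
\P_\tau\big(Y+Y'>(1+1/\ell)x\big)\le\frac{L\,M D(\tau)}{mx}+n^{-10}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nonplain}, \eqref{eq:X} and Markov's inequality, the first term bounds the probability that $Y'>x/(2\ell)$ or $X>x^2/T^2$. It remains to consider the event that $Y>(1+\frac1{2\ell})x$ and $X\le Y^2/T^2$.

On this event, sample $T$ open words of $\cL$ independently, with probabilities $y(\gamma)/Y$. If their union with $\tau$ is not plain, then this is already so for two of them. That happens with probability at most $\binom T2X/Y^2\le1/2$. Hence $S_T\ge Y^T/2$. Since $T^2s\le x/(8\ell)$, \eqref{eq:Sk} shows that the event has probability at most
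\[
4\Big(\frac{1+1/(8\ell)}{1+1/(2\ell)}\Big)^T\le n^{-10}.\qedhere
\]
\end{proof}

\section{The tree approximation: Proof of Theorem~\ref{th:main}}

\subsection{The exploration}

Fix a level $x\in[1/(2\ell),2n]$ and set
\[
\Lambda=\ell^{50/\eta},\qquad s=x/\Lambda,\qquad\theta=s\Lambda^{-3/\eta}.
\]
A word is \emph{heavy} if $\rho(\gamma)>s$. Fix total orders on words and on slots, with shorter words and their slots coming first. Starting from $\tau=\tau_v$, repeatedly use the first rule that applies.
\begin{enumerate}[(R1)]
\item If $M(\tau)>x\Lambda$, stop.
\item If $\tau$ has a free slot of weight above $\theta$, add the open word that fills the first such slot.
\item If there is an open heavy word $\gamma\notin\tau$ with $\tau\cup\gamma$ plain, add the first one, with its prefixes.
\item Stop.
\end{enumerate}
The exploration \emph{fails} if (R2) creates a pattern that is not plain, or if (R3) is used $T$ times. Otherwise its \emph{output} is the final pattern.

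Weights decrease along words, so all uses of (R2) precede all uses of (R3). Rule (R2) can apply only if $\theta<1$, which forces $x\le L$. When it first fills a slot of a given length, all the slots of that length that it will fill are already present and free. There are at most $Cx\Lambda/\theta\le L$ of them. Hence all patterns produced have size at most $L$.

Let $\cO_v$ be the set of patterns that are the output for some filling. This set does not depend on the model.

\begin{lemma}\label{lem:output}
In both models, $\P_\tau(\text{the output is }\tau)\ge1-CT/\Lambda$ for every $\tau\in\cO_v$. The exploration fails with probability at most $L\Delta^+\ind(\theta<1)/m+n^{-10}$.
\end{lemma}

\begin{proof}
The output $\tau$ determines the run that produced it, since each choice is the first eligible one within $\tau$. The words chosen by (R3) increase in our order. Given that $\tau$ is open, the same run takes place unless some \emph{competing} word is open. Competing words are defined as follows.
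\begin{itemize}
\item If the run ends by (R1) without using (R3), there are none.
\item If it ends by (R4), they are the heavy words outside $\tau$.
\item If it ends by (R1) just after (R3) added $\gamma$, they are the heavy words outside $\tau$ that precede $\gamma$.
\end{itemize}
In the last two cases, open competing words leave $\tau$ through free slots of weight at most $\theta$. These slots have total weight at most $Cx\Lambda$. In the second case this holds because $M(\tau)\le x\Lambda$. In the third case, the slots of $\gamma$ itself cannot be used, since competing words are no longer than $\gamma$. The proper prefixes added with $\gamma$ are not heavy, or they would have been chosen first. The total weight is therefore at most $(x\Lambda+Ts)/\zeta$.

By \eqref{eq:prob}, \eqref{eq:heavy} and \eqref{eq:nonplain}, the expected number of open competing words is at most
\[
\frac{Cx\Lambda}{s}\big(T\Lambda^{-3}+n^{-\eta/3}\big)\le CT/\Lambda.
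\]

Each use of (R2) leads to a vertex already present with conditional probability at most $L\Delta^+/m$. For the other kind of failure, note that $\sum m^{-|\tau|}\le1$, where the sum is over the possible patterns at the end of the (R2) phase. Indeed these are probabilities of disjoint events in the tree model. By \eqref{eq:heavy}, summing over the word added in one use of (R3) multiplies this sum by at most $CT/\Lambda$. So by \eqref{eq:prob}, (R3) is used $T$ times with probability at most $2(CT/\Lambda)^T\le n^{-10}$.
\end{proof}

Let $\cV_x$ be the set of $v$ whose exploration at level $x$ has an output $\tau$ with $M(\tau)>x$. Define
\[
p_v(x)=\sum_{\tau\in\cO_v:\,M(\tau)>x}m^{-|\tau|},\qquad p_U(x)=\sum_{v\in U}p_v(x).
\]

\begin{proposition}\label{prop:class}
In both models,
\begin{gather}
\P(v\in\cV_x)=(1+O(\ell^{-10}))\,p_v(x),\label{eq:p}\\
\P\big(v\in\cV_x,\ R_T(v)\le(1-\tfrac1\ell)x\big)\le\min\big\{\ell^{-10},\,L(x^{-\eta/2}+n^{-\eta/3})\big\}\,p_v(x),\label{eq:low}\\
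\sum_v\P\big(v\notin\cV_x,\ R_T(v)>(1+\tfrac1\ell)x\big)\le L\big(\sigma/x+\Delta^+\ind(x\le L)\big).\label{eq:up}
\end{gather}
\end{proposition}

\begin{proof}
Equation \eqref{eq:p} follows from \eqref{eq:prob} and Lemma~\ref{lem:output}.

Let $\tau\in\cO_v$ with $M(\tau)>x$. Its free slots have weight at most $1$. Moreover, either $M(\tau)>x\Lambda$, or all these weights are at most $\theta$. So Lemma~\ref{lem:lower} applies with $\delta=\min\{2\ell/\Lambda,1/x\}$. Summing over $\tau$ gives \eqref{eq:low}.

For \eqref{eq:up}, failures are covered by Lemma~\ref{lem:output}. If the output $\tau$ has $M(\tau)\le x$, the run ended by (R4), and so $R_T(v)=Y+Y'$. By Lemma~\ref{lem:upper}, it suffices to show that
\begin{equation}\label{eq:MD}
\sum_v\ \sum_{\tau\in\cO_v:\,M(\tau)\le x}m^{-|\tau|}M(\tau)D(\tau)\le Ln\big(\sigma+\Delta^+\ind(\theta<1)\big).
\end{equation}
By Lemma~\ref{lem:output}, up to a factor $2$ we may take $\tau$ to be the output in the tree model. Let $\tau^0$ be the pattern at the end of the (R2) phase, and $\mathcal H$ the set of nonempty open heavy words at $v$. If $M(\tau)\le x$, then
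\[
M(\tau)D(\tau)\le r_vD(\tau_v)+x\sum_{\gamma\in\mathcal H}D(\tau_v\cup\gamma)+x\,\ind(\theta<1)D(\tau^0).
\]
Since $\ind(\rho>s)\le\rho/s$, \eqref{eq:deg} bounds the mean of the second term by $C\Lambda T^2d_v^-D(\tau_v)$. Each use of (R2) increases $D$ by at most $1+\Delta^+$ in conditional mean, so $\E D(\tau^0)\le D(\tau_v)+L\Delta^+$. Finally $\sum_v(1+d_v^-)D(\tau_v)\le Cn\sigma$. This proves \eqref{eq:MD}.
\end{proof}

\subsection{Concentration}

\begin{lemma}\label{lem:var}
In the graph model, with $p=p_U(x)$,
\[
\E\big(|\cV_x\cap U|-p\big)^2\le C\ell^{-10}p^2+Lp\big(1+\Delta^-/x+\Delta^+\ind(x\le L)\big).
\]
\end{lemma}

\begin{proof}
Two vertex-disjoint plain patterns $\tau,\tau'$ are both open with probability at most $(1+n^{-1/2})m^{-|\tau|-|\tau'|}$. So pairs with disjoint outputs contribute at most $(1+n^{-1/2})p^2$ to $\E|\cV_x\cap U|^2$. By \eqref{eq:p}, it remains to fix $\tau$ and bound the $\P_\tau$-expected number of $v'$ whose output contains a vertex $u$ of $\tau$. There are three possibilities.

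First, $v'=u$. This accounts for at most $L$ vertices.

Second, $u$ is added by (R2). Then $\theta<1$, and $v'$ is reached from an out-neighbor of $u$ by a path of weight above $\theta$. The paths of a given length from a given vertex have total weight at most $1$. So there are at most $L\Delta^+T/\theta\le L\Delta^+$ such $v'$.

Third, $u$ lies on an open heavy word at $v'$. The expected number of such words is at most $s^{-1}(T+1)n$ times the probability that the annealed walk started from $r/n$ visits $\tau$ within $T$ steps. The first visit occurs at time $0$ or by a fresh step, so this probability is at most $CTD(\tau)/m$. The resulting bound is $L\Delta^-/x$.
\end{proof}

\subsection{Conclusion of the proof}

Consider the $O(\ell^2)$ levels $x=(1+1/\ell)^i/(2\ell)\le2n$, $i\ge0$. Take $B$ large and write $p=p_U(x)$. By Lemma~\ref{lem:var}, \eqref{eq:low}, \eqref{eq:up} and Markov's inequality, each of the following fails at a given level with probability $O(\ell^{-3})$:
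\begin{gather*}
\big||\cV_x\cap U|-p\big|\le p/\ell+\cE(x)/\ell,\\
\#\{v\in\cV_x\cap U:R_T(v)\le(1-\tfrac1\ell)x\}\le p/\ell,\\
\#\{v\notin\cV_x:R_T(v)>(1+\tfrac1\ell)x\}\le\cE(x)/\ell.
\end{gather*}
For the last one we used $\sigma\le2\Delta^-$. With Proposition~\ref{prop:mix}, whp at all these levels
\begin{equation}\label{eq:sand}
N_U((1+\tfrac2\ell)x)\le(1+\tfrac2\ell)p+\tfrac2\ell\cE(x),\qquad N_U((1-\tfrac2\ell)x)\ge(1-\tfrac2\ell)p-\tfrac2\ell\cE(x).
\end{equation}
In the tree model, Lemma~\ref{lem:mart} gives $\P(|\cR_v-R_T(v)|>1/n)\le n^{-10}$. Summing Proposition~\ref{prop:class} over $v\in U$ therefore gives \eqref{eq:sand} with $\bar N_U$ in place of $N_U$, and with the same $p$. Eliminate $p$ and use monotonicity between consecutive levels. After increasing $B$, this proves \eqref{eq:main} for $x\le n$. For $x>n$ we have $N_U(x)=0$ and $\bar N_U(x)\le1$, so \eqref{eq:main} is trivial.

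For the last assertion we may assume $x_n\le n$. Take $x=(1+\eps/2)x_n$. In the tree model, \eqref{eq:p} and \eqref{eq:low} give $p_{[n]}(x)\le2\bar N(x_n)+o(1)\to0$. Hence whp $\cV_x$ is empty in the graph model. The right side of \eqref{eq:up} tends to zero if $B$ is large, and Proposition~\ref{prop:mix} completes the proof.\qed

\section{Extremal values: Proof of Theorem~\ref{th:top}}

Put $s_0=x_0/\Lambda$. There are $n^{o(1)}$ vertices $z$ with $r_z>s_0$. From each of them, reveal all directed paths of weight above $s_0/r_z$. These paths are exactly the open words with $\rho>s_0$. They have length $O(\ell)$, and at most $r_z/s_0$ of each length start at $z$. Their total number is therefore deterministically at most $n^{o(1)}$.

Draw the heads with replacement. The probability that some draw belongs to a root or to a vertex already found is at most $n^{o(1)}\Delta^-/m=o(1)$. So whp these words correspond to the nodes of the forest with label above $s_0$, and these nodes have distinct marks. On this event each $v$ has at most one open word with $\rho>s_0$. Let $S(v)$ be its value of $\rho$, with $S(v)=0$ if there is none.

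Consider the $O(\ell^2)$ levels $x=(1+1/\ell)^ix_0\le2n$, $i\ge0$. At these levels $\theta>1$, so (R2) is never used. If $S(v)>x/\Lambda$, the output consists of the prefixes of the corresponding word, and $S(v)\le M\le S(v)+Ts_0$. Otherwise the output is $\tau_v$, and $M\le x/\Lambda$. Hence
\[
\{v:S(v)>x\}\subset\cV_x\subset\{v:S(v)>(1-1/\ell)x\}.
\]

By \eqref{eq:mom}, the right sides of \eqref{eq:up} add up over all levels to at most $L\sigma/x_0=o(1)$. Every $v\in\cV_x$ has an open heavy word, so $|\cV_x|\le n^{o(1)}$ always, and $p_{[n]}(x)\le n^{o(1)}$ by \eqref{eq:p}. Since $x_0\ge n^{\delta/2}$, the right sides of \eqref{eq:low} also add up to $o(1)$ over all vertices and levels.

Thus whp, at all these levels, $R_T(v)>(1-1/\ell)x$ for $v\in\cV_x$, and $R_T(v)\le(1+1/\ell)x$ for $v\notin\cV_x$. With Proposition~\ref{prop:mix} this gives (i) and (ii). The largest label is $\max_zr_z=\zeta\Delta^-+O(1)$.\qed

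\section{Power-law behavior: Proof of Theorem~\ref{th:pl}}

In this section constants may also depend on $\kappa$. Define
\[
\Phi_U(x)=\#\{v\in U:r_v>x\},\qquad\Psi(y)=\sum_ud_u^+\ind(a_ur_u>y),\qquad\bar F(y)=\P(Z>y),
\]
and write $\Phi=\Phi_{[n]}$.

\subsection{The tail of the tree score}

\begin{lemma}\label{lem:jump}
There is $\delta>0$ such that for $\eps\in(0,1/4)$, $x\ge1$ and $v\in[n]$,
\begin{align}
\P(\cR_v>x)&\le\ind(r_v>(1-\eps)x)+C_\eps x^{-\eta}\ind(r_v>\eps x)\notag\\
&\qquad+d_v^-\big[\bar F((1-2\eps)x)+C_\eps x^{-\eta}\bar F(\delta x)+C_\eps x^{-\kappa-1}\big],\label{eq:ju}\\
\P(\cR_v>x)&\ge(1-C_\eps x^{-\eta})\big[\ind(r_v>(1+\eps)x)+d_v^-\bar F(x)\ind(r_v\le x)\big].\label{eq:jl}
\end{align}
The same bounds hold with $\cR_v^{(t)}$ and $Z^{(t)}$ in place of $\cR_v$ and $Z$.
\end{lemma}

\begin{proof}
Write $\cR_v-r_v=\sum_{i\le d_v^-}(Z_i-\zeta)$. By the inequalities of Doob and von Bahr--Esseen, the probability that some partial sum reaches $y$ in absolute value is at most $Cd_v^-y^{-1-\eta}$. This gives \eqref{eq:jl} when $r_v>(1+\eps)x$, and \eqref{eq:ju} when $r_v>\eps x$. When $r_v\le x$, \eqref{eq:jl} follows from $\cR_v\ge\max_iZ_i$ and $d_v^-\bar F(x)\le Cx^{-\eta}$.

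Suppose finally that $r_v\le\eps x$, $d_v^-\ge1$ and $\cR_v>x$. One of the following occurs:
\begin{itemize}
\item some $Z_i$ exceeds $(1-2\eps)x$;
\item some $Z_i$ exceeds $\delta x$, and the other centered terms add up to more than $\eps x$;
\item all $Z_i$ are at most $\delta x$, and the centered sum exceeds $x/2$.
\end{itemize}
The first two give the first two terms in the bracket in \eqref{eq:ju}. For the third we use the stopping argument of Hoffmann-J{\o}rgensen. The partial sums must make $\lfloor1/(4\delta)\rfloor$ successive rises of at least $\delta x$. Each has conditional probability at most $C_\delta x^{-\eta}$. It suffices to choose $\delta$ with $\eta\lfloor1/(4\delta)\rfloor\ge\kappa+1$.
\end{proof}

\begin{lemma}\label{lem:tail}
\begin{enumerate}[(i)]
\item If $\kappa>1$, $K\ge1$ and $\#\{v:d_v^->y\}\le Kny^{-\kappa}$ for all $y\ge1$, then $\bar N(x)\le CKnx^{-\kappa}$ for all $x\ge1$. Here $K$ may depend on $n$.
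\item Under Assumption~\ref{as:pl}, for $1\ll x\ll n^{1/\kappa}$ and any $U=U_n$,
\begin{equation}\label{eq:NU}
\bar N_U(x)=\Phi_U(x)+(\Gamma-1)\muin(U)\Phi(x)+o(\Phi(x)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis of (i) gives $\Phi(y)\le CKny^{-\kappa}$ for all $y>0$. If $a_ur_u>y$, then $d_u^+<r_u/y$. So the vertices with $d_u^+\ge j$ contribute to $\Psi(y)$ at most
\begin{equation}\label{eq:Psi}
y^{-1}\sum_ur_u\ind(r_u>jy)\le CKny^{-\kappa}j^{1-\kappa}.
\end{equation}
Put $\beta_u=\muin(u)d_u^+a_u^\kappa$. Then $\sum_u\beta_u=\beta\le\bar a^{\kappa-1}<1$, and the vertices with $d_u^+\ge j$ contribute at most $j^{1-\kappa}$ to this sum. Let $g(y)=my^\kappa\bar F(y)/n$. By \eqref{eq:sfpe}, $m\bar F(y)=\sum_{u\in V_+}d_u^+\P(\cR_u>y/a_u)$. Inserting Lemma~\ref{lem:jump}, we obtain for $y\ge1$
\begin{align}
g(y)&\le\frac{y^\kappa}n\Psi((1-\eps)y)+\sum_{u\in V_+}\frac{\beta_u}{(1-2\eps)^\kappa}\,g\Big(\frac{(1-2\eps)y}{a_u}\Big)+C_\eps y^{-\eta}(K+\sup g),\label{eq:gu}\\
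g(y)&\ge(1-C_\eps y^{-\eta})\Big[\frac{y^\kappa}n\Psi((1+\eps)y)+\sum_{u\in V_+:\,r_u\le y}\beta_u\,g\Big(\frac y{a_u}\Big)\Big].\label{eq:gl}
\end{align}

Let $g_t$ be defined like $g$ from the bounded variable $Z^{(t)}$. Then \eqref{eq:gu} holds with $g_{t+1}$ on the left and $g_t$ on the right. Fix $\eps$ small and then a constant $y_0$ large, and use $g_{t+1}(y)\le Cy_0^\kappa$ for $y\le y_0$. This gives $\sup g_{t+1}\le CK+c\sup g_t$ with a constant $c<1$. Hence $\sup_t\sup g_t\le CK$, and $\sup g\le CK$. Summing \eqref{eq:ju} over $v$ proves (i).

Under Assumption~\ref{as:pl}, \eqref{eq:Psi} shows that for $1\ll y\ll n^{1/\kappa}$,
\begin{equation}\label{eq:PhiPsi}
\Phi(y)=(q+o(1))\zeta^\kappa ny^{-\kappa},\qquad\Psi(y)=(\beta_*+o(1))\Phi(y).
\end{equation}
Pass to a subsequence along which $\alpha$, $\zeta$ and $\beta$ converge, and use the same letters for the limits. Let $g^+$ be the supremum of $\limsup_ng(y_n)$, and $g^-$ the infimum of $\liminf_ng(y_n)$, over all sequences $1\ll y_n\ll n^{1/\kappa}$. Both are finite.

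In \eqref{eq:gu} and \eqref{eq:gl}, the terms with $d_u^+\ge j$ contribute $O(j^{1-\kappa})$. The other terms evaluate $g$ at boundedly many sequences in the same range. Also $\muin\{u:r_u>y_n\}\to0$. Letting $n\to\infty$, then $j\to\infty$ and $\eps\to0$, we find
\[
g^+\le q\zeta^\kappa\beta_*+\beta g^+,\qquad g^-\ge q\zeta^\kappa\beta_*+\beta g^-.
\]
Thus $m\bar F(x)=(\Gamma-1+o(1))\Phi(x)$. Summing \eqref{eq:ju} and \eqref{eq:jl} over $v\in U$ and letting $\eps\to0$ gives \eqref{eq:NU}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pl}}

We claim that for deterministic $U$,
\begin{equation}\label{eq:NUgraph}
N_U(x)=\Phi_U(x)+(\Gamma-1)\muin(U)\Phi(x)+o_\P(\Phi(x)).
\end{equation}
Write $x=n^{1/\kappa}/t$, so that $t\to\infty$ and $\Phi(x)\asymp t^\kappa$. Assumption~\ref{as:pl} gives $n^{1/\kappa}/\ell\le\Delta^-\le(Kn)^{1/\kappa}$, and it implies the hypotheses of Theorem~\ref{th:top}. By passing to subsequences, it suffices to treat two ranges.

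If $t\ge\ell^{(B+1)/(\kappa-1)}$, then $\cE(x)\ll\Phi(x)$; for $x\le\ell^B$ this uses $\Delta^+\le n^{1-\eta}$. So \eqref{eq:NUgraph} follows from Theorem~\ref{th:main} and \eqref{eq:NU}.

For smaller $t$, Theorem~\ref{th:top} reduces the claim to the same statement for the number $\mathcal N_U(x)$ of forest nodes with mark in $U$ and label above $x$. The mark of a node that is not a root is independent of its label. Hence
\[
\E\,\mathcal N_U(x)=\Phi_U(x)+\muin(U)\sum_{k\ge0}\ \sum_{u_1,\dots,u_k\in V_+}\Psi\Big(\frac x{a_{u_1}\cdots a_{u_k}}\Big)\prod_{i=1}^k\muin(u_i)d^+_{u_i}.
\]
By \eqref{eq:Psi}, the $k$-th term is $O(\beta^k\Phi(x))$ uniformly in $k$. For fixed $k$ it is $(\beta_*\beta^k+o(1))\Phi(x)$, by \eqref{eq:PhiPsi} and truncation of the out-degrees. So the mean is as in \eqref{eq:NUgraph}.

The trees of the forest are independent. In each of them, the labels in one generation add up to at most $Cn^{1/\kappa}$, and labels shrink by a factor at most $\bar a$ per generation. Each tree therefore has at most $Ct\log t$ nodes with label above $x$. The variance of $\mathcal N_U(x)$ is thus $O(t^{1+\kappa}\log t)=o(t^{2\kappa})$. This proves \eqref{eq:NUgraph}.

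Taking $U=[n]$ gives (i). Given $k$, let $x=\zeta(\Gamma qn/k)^{1/\kappa}$. By (i), $N(cx)=(c^{-\kappa}+o_\P(1))k$ for each fixed $c>0$. So the $k$-th largest score is $(1+o_\P(1))x$, while the $k$-th largest in-degree is $(1+o(1))(qn/k)^{1/\kappa}$. With Theorem~\ref{th:top} this proves (ii).

For (iii), the set of the $k$ largest scores differs from $\{v:R(v)>x\}$ by $o_\P(k)$ vertices. Let $U$ be the set of the $k$ largest in-degrees. Then $\muin(U)\to0$ by \eqref{eq:mom}, and $\Phi_U(x)=(\Gamma^{-1}+o(1))k$. Now apply \eqref{eq:NUgraph}.\qed

\subsection{Proof of Corollary~\ref{cor:weak}}

By monotonicity, the hypothesis of Lemma~\ref{lem:tail}(i) holds with $K=n^{o(1)}$. By \eqref{eq:jl}, $\bar N(x)\ge\Phi(2x)/2$ for large $x$. Hence, for $a\in(0,1/\kappa)$ and any constant $c>0$, we have $\bar N(cn^a)=n^{1-a\kappa+o(1)}$. On the other hand $\cE(n^a)=n^{(1-a\kappa)/\kappa+o(1)}$, which is negligible because $\kappa>1$. Theorem~\ref{th:main} gives the counts. The hypotheses of Theorem~\ref{th:top} also hold, and it bounds the maximum.\qed

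\section{Tightness of the moment assumption: Proof of Proposition~\ref{prop:zipf}}

The statement about the in-degrees is immediate. Fix $a\in(1-1/d,1)$ and let $H=\{v\le n^a\}$. Then $\muin(H)=a+o(1)$. If $m'$ is the number of heads outside $H$, it follows that $dm'/m\le c$ for a constant $c<1$.

From a given vertex, consider the self-avoiding paths of length $k$ whose later vertices all lie outside $H$. Their expected number is at most
\[
d^k\prod_{i=0}^{k-1}\frac{m'-i}{m-i}\le c^k.
\]
The same expression bounds the expected total number of rooted directed cycles of length $k$ that avoid $H$.

A vertex on a directed cycle either lies on a cycle avoiding $H$, or is reached from $H$ by such a path. So the expected number of vertices on directed cycles is at most $(n^a+1)/(1-c)$. Every stationary distribution is supported on these vertices. Markov's inequality, with $a$ close to $1-1/d$, gives the bound on the support. For $a'<1/d$ and small $\eps$, this bound is polynomially smaller than $n^{1-a'}$. Hence $n\pi$ does not have power-law behavior with index $1$.\qed

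\section{Future research directions}

Theorem~\ref{th:main} does not determine the first polylogarithmically many ranks when the degrees are bounded. The loss comes mainly from treating cycles by a first-moment bound. It would be interesting to know whether the quantiles of $\bar N$ give the exact asymptotics of the maximum in that case too.

Our results concern the multigraph. They transfer to uniform simple digraphs whenever $G$ is simple with probability bounded away from zero, but this fails in general for infinite variance. A version of \eqref{eq:prob} for simple digraphs would be the natural first step.

Finally, Proposition~\ref{prop:zipf} shows that the stationary ranking at $\kappa=1$ follows a different law from the in-degrees. We do not identify that law.

\end{document}
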